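\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\sgn}{\textnormal{sgn}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\dt}{\, d^{\times}}
\newcommand{\mtrx}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title{On asymptotic Schur orthogonality for $SL_2 (\bbR)$ and $PGL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Yom Din conjectured that all vectors in a tempered irreducible unitary representation of a semisimple group satisfy an asymptotic form of Schur's orthogonality relations. They proved this for $SL_2 (\bbR)$, and for $PGL_2$ over non-Archimedean local fields of characteristic $0$ and odd residual characteristic.

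\medskip

We give a short proof of their theorem. It treats the real and non-Archimedean cases together and needs no restriction on the non-Archimedean field. The limit is computed directly on the open Bruhat cell, using the Fourier transform on the field and one elementary oscillatory integral.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

\subsection{}

Let $G$ be a semisimple group over a local field, with a Haar measure $dg$. Choose any norm on its Lie algebra and, using the associated operator norm, put
$$ \mathbf{r} (g) := \log \max \{ \| \textnormal{Ad} (g) \| , \| \textnormal{Ad} (g^{-1}) \| \}, \qquad G_{<r} := \{ g \in G \ | \ \mathbf{r} (g) < r \}. $$
The following is \cite[Conjecture 1.2]{KaYo}.

\begin{conjecture}[Kazhdan--Yom Din]\label{conj}
For each tempered irreducible unitary $G$-representation $V$ there are constants $\bd (V) \in \bbZ_{\ge 0}$ and $\mathbf{f} (V) > 0$ for which
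\begin{equation}\label{eq main}
\lim_{r \to +\infty} \frac{1}{r^{\bd (V)}} \int_{G_{<r}} \langle g v_1 , v_2 \rangle \overline{\langle g v_3 , v_4 \rangle} \, dg = \frac{\langle v_1 , v_3 \rangle \overline{\langle v_2 , v_4 \rangle}}{\mathbf{f} (V)}
\end{equation}
whenever $v_1 , v_2 , v_3 , v_4 \in V$.
\end{conjecture}

The purpose of this paper is to give an elementary proof of:

\begin{theorem}[see \S\ref{sec proof}]\label{thm main}
Conjecture \ref{conj} holds for $G = SL_2 (\bbR)$, and for $G = PGL_2 (\Omega)$ with $\Omega$ any non-Archimedean local field.
\end{theorem}

With $\Omega$ restricted to have characteristic $0$ and odd residual characteristic, this is the main result of \cite{KaYo} (Theorem 1.12 there).

\begin{remark}[see \S\ref{ssec average}]
The proof also yields the constants. When $V$ is not square-integrable, $\bd (V)$ is $1$ or $3$, and $\mathbf{f} (V)$ is given by an explicit formula.
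\end{remark}

\subsection{}

The difficulty in Conjecture \ref{conj} is that the vectors are arbitrary. For vectors finite under a maximal compact subgroup, (\ref{eq main}) is known for all $G$, by \cite{KaYo} in the non-Archimedean case and by \cite{AuLa} in the Archimedean case. For arbitrary vectors it is known for the quasi-regular representation on the Furstenberg boundary \cite[Theorem 1.11]{KaYo}, and a stronger form of that case is in \cite{BeBoPi}. An earlier analogue for hyperbolic groups is in \cite{BoGa}.

\medskip

The only previous proof we know of the main result of \cite{KaYo} is the original one, which has four parts. An abstract criterion (``c-temperedness'') turns growth estimates into orthogonality relations. Asymptotic expansions of $K$-finite matrix coefficients give the growth rate. The principal series of slowest decay are handled by a comparison with the $\Xi$-function. The others are handled by a bound uniform in the characters of a compact torus. For $SL_2 (\bbR)$ that bound comes from the work of Bruno, Cowling, Nicola and Tabacco \cite{BrCoNiTa} and an inequality for Jacobi polynomials. For $PGL_2 (\Omega)$ it comes from a separate $p$-adic computation.

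\subsection{}

None of these four parts is used here. Following \cite{KaYo} and \cite{BrCoNiTa}, we apply Fourier analysis for an abelian subgroup acting on both sides of $G$, but we take the unipotent subgroup in place of a compact torus. In Bruhat coordinates $(x,y,t)$, a principal series matrix coefficient is then obtained from $v (x) \overline{w (y)}$ by a Fourier multiplier, which is essentially
$$ \int \psi (\xi h + \eta t / h) \chi (h) \dt h. $$
We bound this integral and find its behaviour as $t \to 0$ in \S\ref{sec osc}. Dominated convergence then gives the limit for all square-integrable $v$ and $w$ at once, over the regions where $(x,y)$ stays in a compact set (\S\ref{sec cell}). A covering argument passes from these regions to the balls $G_{<r}$ (\S\ref{sec proof}).

\medskip

The integral above is the classical Bessel function of a principal series representation, and its expansion at $0$ in terms of gamma factors is also classical (see \cite{GeGrPi, SaTa}). It is a simpler relative of the integrals estimated in \cite[\S 7]{KaYo} and \cite[Theorem 2.1]{BrCoNiTa}. We prove all that we need about it, using the translation trick familiar from the Riemann--Lebesgue lemma. The representation theory that we quote consists of three standard facts, listed in \S\ref{ssec facts}.

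\subsection{}\label{ssec notation}

From now on, either $\Omega = \bbR$, $G = SL_2 (\bbR)$ and $T := \bbR_{>0}$, or $\Omega$ is non-Archimedean, $G = PGL_2 (\Omega)$ and $T := \Omega^{\times}$. In the second case $\calO$ is the ring of integers, $\varpi$ is a uniformizer, and $|\varpi| = 1/q$ with $q$ the size of the residue field.

\medskip

Fix a unitary character $\psi$ of $\Omega$ and an element $\delta \in \Omega$ with $|\delta| \leq 1/2$ and $\psi (\delta) \neq 1$; for $\Omega = \bbR$ take $\psi (x) = e^{2 \pi i x}$ and $\delta = 1/2$. Let $dx$ be the self-dual Haar measure and $d^{\times} h := dh / |h|$. We put $\hat{v} (\xi) := \int v (x) \psi (-\xi x) \, dx$, and write $\ch_S$ for the indicator function of a set $S$.

\medskip

Let $T_r := \{ t \in T \ | \ e^{-r} \leq |t| \leq 1 \}$. Define $\nu , \tau > 0$ by
$$ \int_{e^{-r} \leq |h| \leq 1} d^{\times} h = \nu r + O (1), \qquad \int_{T_r} d^{\times} t = \tau r + O (1) \qquad (r \ge 0). $$
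So $(\nu , \tau) = (2,1)$ for $\Omega = \bbR$, and $\nu = \tau = \vol (\calO^{\times}) / \log q$ otherwise. An \textbf{annulus} is a set $\{ h \in \Omega \ | \ |h| \in I \}$, where $I$ is an interval (possibly empty) with compact closure in $\bbR_{>0}$.

\medskip

For vectors $v , w$ in a unitary $G$-representation and a measurable $F \subset G$ we write, as in \cite{KaYo},
$$ M_{v,w} (F) := \int_F | \langle g v , w \rangle |^2 \, dg. $$

\section{The proof of Theorem \ref{thm main}}\label{sec proof}

In this section we reduce Theorem \ref{thm main} to Claim \ref{clm box}, a statement about the open Bruhat cell.

\subsection{}\label{ssec facts}

Let $\chi$ be a unitary character of $\Omega^{\times}$. For $G = PGL_2 (\Omega)$ we suppose given a unitary character $\mu$ with $\mu^2 = \chi$; for $G = SL_2 (\bbR)$ put $\mu := 1$. The unitary principal series representations of $G$ are the spaces $V_{\chi} := L^2 (\Omega)$ (we suppress $\mu$ from the notation) with the action
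\begin{equation}\label{eq action}
(g^{-1} w) (u) = \mu (\det g) \, |\det g|^{1/2} \, \frac{\chi^{-1} (cu+d)}{|cu+d|} \, w \left( \frac{au+b}{cu+d} \right), \quad g = \mtrx{a}{b}{c}{d}.
\end{equation}
We use the following facts.
\begin{enumerate}
\item[(A)] For a square-integrable irreducible $V$, the integral in (\ref{eq main}) taken over all of $G$ converges absolutely and equals the right-hand side, with $\mathbf{f} (V)$ the formal degree \cite[14.3.3]{Di}.
\item[(B)] Any other tempered irreducible unitary representation is a direct summand of some $V_{\chi}$ (\cite[Theorem 8.53]{Kn}, \cite[Proposition III.4.1]{Wa}; see \cite{CoHaHo} for the comparison of the definitions of temperedness).
\item[(C)] For $G = SL_2 (\bbR)$, the representation $V_{\sgn}$ has two irreducible summands. They consist of the $v$ with $\hat{v}$ supported on $\bbR_{\ge 0}$, respectively on $\bbR_{\leq 0}$ \cite[\S II.5]{Kn}.
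\end{enumerate}
By (A), the square-integrable representations satisfy (\ref{eq main}) with $\bd (V) = 0$. By (B), it remains to consider irreducible summands $V \subset V_{\chi}$.

\subsection{}

For $g \in G$ as in (\ref{eq action}) with $c \neq 0$, set
\begin{equation}\label{eq coord}
x := -\frac{d}{c}, \quad y := \frac{a}{c}, \quad t := \frac{\det g}{c^2}, \qquad \text{so that} \quad g = c \mtrx{y}{-xy-t}{1}{-x}.
\end{equation}
This identifies the open cell $\{ c \neq 0 \}$, taken modulo $\pm 1$ in the real case, with $\Omega^2 \times T$. The Haar measure $|\det g|^{-2} \, da \, db \, dc \, dd$ of $GL_2 (\Omega)$ equals $|t|^{-2} \, d^{\times} c \, dx \, dy \, dt$. Rescaling $dg$ only rescales $\mathbf{f} (V)$, so we may assume that the image of $dg$ in $\Omega^2 \times T$ is $|t|^{-2} \, dx \, dy \, dt$.

\medskip

For a compact $D \subset \Omega^2$, let $B (D , r)$ be the set of $g$ in the open cell with $(x,y) \in D$ and $t \in T_r$.

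\begin{claim}[see \S\ref{ssec average}]\label{clm box}
Let $V$ be an irreducible summand of $V_{\chi}$. There are $\bd \in \{ 1 , 3 \}$ and $\kappa > 0$ with the following property. For any $v , w \in V$ there is a non-negative $\rho_{v,w} \in L^1 (\Omega^2)$, of total integral $\kappa \| v \|^2 \| w \|^2$, such that for every compact $D \subset \Omega^2$
$$ \lim_{r \to +\infty} r^{-\bd} M_{v,w} (B (D , r)) = \int_D \rho_{v,w}. $$
\end{claim}

\subsection{}

The claim suffices because the part of a ball where $x$ or $y$ is large can be moved, by the Weyl element, to a region where $x$ or $y$ is small.

\begin{proof}[Proof (of Theorem \ref{thm main} given Claim \ref{clm box}).]
We prove (\ref{eq main}) with $\bd (V) = \bd$ and $\mathbf{f} (V) = 1 / \kappa$. Both sides are sesquilinear in $(v_1 , v_3)$ and in $(v_4 , v_2)$. By polarization it is enough to show that
\begin{equation}\label{eq diag}
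\lim_{r \to +\infty} r^{-\bd} M_{v,w} (G_{<r}) = \int_{\Omega^2} \rho_{v,w} \qquad (v , w \in V).
\end{equation}

Put $N (g) := \max \{ |a| , |b| , |c| , |d| \}^2 / |\det g|$. On diagonal matrices, $\mathbf{r}$ and $\log N$ both equal $\big| \log |a/d| \big| + O (1)$. Both change by a bounded amount under left and right multiplication by elements of a fixed compact subgroup. So the Cartan decomposition gives $r_0$ with $| \mathbf{r} - \log N | \leq r_0$ on $G$.

\medskip

\emph{Lower bound.} Let $D$ be compact. By (\ref{eq coord}), $|t| \cdot N (g)$ is bounded for $(x,y) \in D$ and $|t| \leq 1$. Hence $B (D , r - r_D) \subset G_{<r}$ for some constant $r_D$, and
$$ \liminf_{r \to +\infty} r^{-\bd} M_{v,w} (G_{<r}) \ge \int_D \rho_{v,w}. $$
Now let $D$ exhaust $\Omega^2$.

\medskip

\emph{Upper bound.} Fix $L \ge 1$ and put
$$ s := \mtrx{0}{-1}{1}{0}, \quad D_0 := \{ u \in \Omega \ | \ |u| \leq L \}, \quad D_1 := \{ u \in \Omega \ | \ |u| \leq 1/L \}. $$
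Given $g$, pick a largest one among the four numbers in the first column below, and let $g' = s^i g s^j$ be the element in the same row.
$$ \begin{array}{c|c|c|c}
\text{largest} & g' & \text{lower left entry of } g' & (x,y) \text{ for } g' \\ \hline
|c| & g & c & (-d/c , \ a/c) \\
|a| / L & sg & a & (-b/a , \ -c/a) \\
|d| / L & gs & d & (c/d , \ b/d) \\
|b| / L^2 & sgs & b & (a/b , \ -d/b)
\end{array} $$
In each row, $(x,y) \in D_j \times D_i$. The lower left entry of $g'$ has absolute value at least $L^{-2} \max \{ |a| , |b| , |c| , |d| \}$, so the coordinate $t$ of $g'$ satisfies
$$ 1 / N (g) \leq |t| \leq L^4 / N (g). $$
Thus, if $g \in G_{<r}$ lies outside the compact set $\{ N \leq L^4 \}$, then $g' \in B (D_j \times D_i , r + r_0)$. Since $\langle g v , w \rangle = \langle g' s^{-j} v , s^i w \rangle$ and $G$ is unimodular, Claim \ref{clm box} gives
$$ \limsup_{r \to +\infty} r^{-\bd} M_{v,w} (G_{<r}) \leq \sum_{i,j \in \{ 0 , 1 \}} \int_{D_j \times D_i} \rho_{s^{-j} v , s^i w}. $$
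Let $L \to +\infty$. The four functions $\rho_{s^{-j} v , s^i w}$ are integrable and independent of $L$, and $D_1$ shrinks to $\{ 0 \}$. So the three terms with $(i,j) \neq (0,0)$ tend to $0$, while the remaining one tends to $\int_{\Omega^2} \rho_{v,w}$. This proves (\ref{eq diag}).
\end{proof}

\section{Matrix coefficients on the open cell}\label{sec cell}

In this section we deduce Claim \ref{clm box} from a statement about one-dimensional integrals, Proposition \ref{prop osc}.

\subsection{}

For $z \in \Omega$ and an annulus $S$, put
$$ J (z , S) := \int_S \psi (h + z/h) \chi (h) \dt h. $$

\begin{proposition}[see \S\ref{sec osc}]\label{prop osc}
There are complex numbers $\Gamma (\chi)$, one for each unitary character $\chi \neq 1$, such that the following holds.
\begin{enumerate}
\item If $\chi \neq 1$, then $J (z , S)$ is bounded uniformly in $z \in \Omega^{\times}$ and $S$.
\item Let $S = \{ \alpha \leq |h| \leq \beta \}$, and let $z \to 0$, $\beta \to +\infty$ and $|z| / \alpha \to +\infty$. Then
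$$ J (z , S) = \begin{cases} \nu \log (1 / |z|) + O (1), & \chi = 1, \\ \Gamma (\chi) + \chi (z) \Gamma (\chi^{-1}) + o (1), & \chi \neq 1. \end{cases} $$
\end{enumerate}
\end{proposition}

\subsection{}

Let $v , w \in L^2 (\Omega)$, and let $g$ have coordinates $(x,y,t)$. Substitute $u = x + h$ in the absolutely convergent integral $\langle g v , w \rangle = \int v (u) \overline{(g^{-1} w) (u)} \, du$. Since $cu + d = ch$ and $(au+b)/(cu+d) = y - t/h$, formula (\ref{eq action}) gives $| \langle g v , w \rangle | = |t|^{1/2} \, | \Phi_t (x,y) |$, where
$$ \Phi_t (x,y) := \int_{\Omega^{\times}} v (x+h) \, \overline{w (y - t/h)} \, \chi (h) \dt h. $$
In particular $|\Phi_t| \leq |t|^{-1/2} \| v \| \| w \|$, and
\begin{equation}\label{eq box}
M_{v,w} (B (D , r)) = \int_{T_r} \| \Phi_t \|^2_{L^2 (D)} \dt t.
\end{equation}

Let $\calF$ be the unitary Fourier transform on $L^2 (\Omega^2)$ with kernel $\psi (-\xi x + \eta y)$. It takes $v (x) \overline{w (y)}$ to $\hat{v} (\xi) \overline{\hat{w} (\eta)}$. For $\chi \neq 1$, define $\Psi_1 , \Psi_2 \in L^2 (\Omega^2)$ by
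\begin{equation}\label{eq Psi}
\calF \Psi_1 = \Gamma (\chi) \, \chi^{-1} (\xi) \, \hat{v} (\xi) \overline{\hat{w} (\eta)}, \qquad \calF \Psi_2 = \Gamma (\chi^{-1}) \, \chi (\eta) \, \hat{v} (\xi) \overline{\hat{w} (\eta)}.
\end{equation}

\begin{claim}\label{clm asymp}
Let $v , w \in L^2 (\Omega)$ and let $D \subset \Omega^2$ be compact. As $t \to 0$ in $T$, the following limits hold in $L^2 (D)$.
\begin{enumerate}
\item If $\chi = 1$, then $\Phi_t / \log (1 / |t|) \to \nu \cdot v (x) \overline{w (y)}$.
\item If $\chi \neq 1$, then $\Phi_t - \Psi_1 - \chi (t) \Psi_2 \to 0$.
\end{enumerate}
Moreover, for $\chi \neq 1$ the numbers $\Gamma (\chi)$ and $\Gamma (\chi^{-1})$ are not both zero.
\end{claim}

\begin{proof}[Proof (of Claim \ref{clm asymp} given Proposition \ref{prop osc}).]
Let $|t| \leq 1/2$, and let $\Phi^{\circ}_t$ be the part of the integral $\Phi_t$ over the annulus $|t|^2 \leq |h| \leq |t|^{-1}$. We first check that the rest is negligible. For fixed $x$, by the Minkowski and Cauchy--Schwarz inequalities, the part over $|h| > |t|^{-1}$ has $L^2 (dy)$-norm at most
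$$ \| w \| \int_{|h| > |t|^{-1}} |v (x+h)| \, \frac{dh}{|h|} = O ( |t|^{1/2} \| v \| \| w \| ), $$
uniformly in $x$. After the substitution $h \mapsto t/h$, the part over $|h| < |t|^2$ satisfies the same bound in $L^2 (dx)$, uniformly in $y$. As $D$ is compact, $\Phi_t - \Phi^{\circ}_t \to 0$ in $L^2 (D)$.

\medskip

The function $\Phi_t^{\circ}$ is an integral, over a compact set of $h$, of translates of $v (x) \overline{w (y)}$. Therefore $\calF \Phi^{\circ}_t = m_t \cdot \hat{v} (\xi) \overline{\hat{w} (\eta)}$, where, for $\xi \eta \neq 0$,
$$ m_t (\xi , \eta) = \int_{|t|^2 \leq |h| \leq |t|^{-1}} \psi (\xi h + \eta t / h) \chi (h) \dt h = \chi^{-1} (\xi) \, J (\xi \eta t , S) $$
with $S = \{ |\xi| |t|^2 \leq |h| \leq |\xi| / |t| \}$. When $\xi , \eta$ are fixed and $t \to 0$, part (2) of Proposition \ref{prop osc} applies.

If $\chi = 1$, it shows that $m_t / \log (1 / |t|) \to \nu$ pointwise, and this quotient is uniformly bounded because the integrand has absolute value $1$. If $\chi \neq 1$, it shows that
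$$ m_t (\xi , \eta) - \Gamma (\chi) \chi^{-1} (\xi) - \chi (t) \Gamma (\chi^{-1}) \chi (\eta) \to 0 $$
pointwise, and this difference is uniformly bounded by part (1) of the proposition. By dominated convergence and the unitarity of $\calF$, both asserted limits hold for $\Phi^{\circ}_t$ in $L^2 (\Omega^2)$. Hence they hold for $\Phi_t$ in $L^2 (D)$.

\medskip

For the last assertion, take $v \in C_c (\Omega^{\times})$ with $\int v (h) \chi (h) \dt h \neq 0$, and $w \in C_c (\Omega)$ with $w (0) = 1$. Let $D$ be a small compact neighbourhood of the origin. For $(x,y) \in D$, the integrand of $\Phi_t$ is supported in a fixed compact subset of $\Omega^{\times}$. So $\Phi_t$ converges uniformly on $D$ to $\overline{w (y)} \int v (x+h) \chi (h) \dt h$, a continuous function which is non-zero at the origin. By (2), $\Psi_1$ and $\Psi_2$ cannot both vanish.
\end{proof}

\subsection{}\label{ssec average}

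It remains to average over $t$.

\begin{proof}[Proof (of Claim \ref{clm box} given Claim \ref{clm asymp}).]
We insert the asymptotics of Claim \ref{clm asymp} into (\ref{eq box}). The integrand of (\ref{eq box}) is bounded when $|t|$ is bounded away from $0$, so only its behaviour as $t \to 0$ matters. There are three cases.

\medskip

\emph{The case $\chi = 1$.} Since $\int_{T_r} \log^2 (1 / |t|) \dt t \sim \tau r^3 / 3$, the claim holds with
$$ \bd = 3, \qquad \rho_{v,w} = \kappa \, |v (x)|^2 |w (y)|^2, \qquad \kappa = \tau \nu^2 / 3. $$

\emph{The case when $\chi$ is non-trivial on $T$.} We have
\begin{equation}\label{eq average}
M_{v,w} (B (D , r)) = \int_{T_r} \| \Psi_1 + \chi (t) \Psi_2 \|^2_{L^2 (D)} \dt t + o (r).
\end{equation}
The integral $\int_{T_r} \chi (t) \dt t$ is bounded in $r$, so the cross terms contribute $O (1)$. By (\ref{eq Psi}), the claim holds with
$$ \bd = 1, \qquad \rho_{v,w} = \tau \, ( |\Psi_1|^2 + |\Psi_2|^2 ), \qquad \kappa = \tau \, ( |\Gamma (\chi)|^2 + |\Gamma (\chi^{-1})|^2 ). $$

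\emph{The case when $\chi \neq 1$ is trivial on $T$.} Here $\Omega = \bbR$ and $\chi = \chi^{-1} = \sgn$, and (\ref{eq average}) still holds. By (C), for $v , w \in V$ the function $\hat{v} (\xi) \overline{\hat{w} (\eta)}$ vanishes almost everywhere on $\{ \sgn (\xi) \neq \sgn (\eta) \}$. So $\Psi_1 = \Psi_2$, and the claim holds with
$$ \bd = 1, \qquad \rho_{v,w} = 4 \tau \, |\Psi_1|^2, \qquad \kappa = 4 \tau \, |\Gamma (\sgn)|^2. $$

In the last two cases, $\kappa > 0$ by the final assertion of Claim \ref{clm asymp}.
\end{proof}

\section{The proof of Proposition \ref{prop osc}}\label{sec osc}

In this section $C$ denotes positive constants depending only on $\psi$, $\delta$ and $\chi$.

\subsection{}

We use two Lipschitz bounds, which are clear for $\Omega = \bbR$ and follow from local constancy otherwise:
\begin{equation}\label{eq Lip}
| \psi (x) - 1 | \leq C |x| \quad (x \in \Omega), \qquad \left| \frac{\chi (1+x)}{|1+x|} - 1 \right| \leq C |x| \quad (|x| \leq 1/2).
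\end{equation}
We also use that, for $\chi \neq 1$ and $0 < |z| \leq 1$,
\begin{equation}\label{eq geom}
\int_{|z| \leq |h| \leq 1} \chi (h) \dt h = \lambda (\chi) + \chi (z) \lambda (\chi^{-1}).
\end{equation}
Here $\lambda (\chi) = 0$ if $\chi$ is non-trivial on $\{ |h| = 1 \}$. Otherwise, direct integration gives $\lambda (\chi) = 2 / (i \sigma)$ for $\chi = |\cdot|^{i \sigma}$ on $\bbR^{\times}$, and a geometric sum gives $\lambda (\chi) = \vol (\calO^{\times}) / (1 - \chi (\varpi))$ in the non-Archimedean case. By dilating (\ref{eq geom}), we see that the integrals of a fixed $\chi \neq 1$ over all annuli are uniformly bounded.

\subsection{}

The oscillation of $\psi$ is exploited only in the next lemma.

\begin{lemma}\label{lem tail}
Let $A \ge 1$ and $z \in \Omega$. For every annulus $S \subset \{ |h| \ge A \}$,
$$ | J (z , S) | \leq C \left( \frac{1}{A} + \frac{|z|}{A^2} \right). $$
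\end{lemma}

\begin{proof}
Let $\phi (h) := \psi (z/h) \chi (h) / |h|$ for $h \in S$, and $\phi (h) := 0$ elsewhere. Translating the variable by $\delta$ gives
$$ (1 - \psi (\delta)) \, J (z , S) = \int_{\Omega} \psi (h) \left( \phi (h) - \phi (h - \delta) \right) dh. $$
If $h$ and $h - \delta$ both lie in $S$, then $|\delta / h| \leq 1/2$ and $| z/h - z/(h - \delta) | \leq |z| / |h|^2$. So by (\ref{eq Lip})
$$ | \phi (h) - \phi (h - \delta) | \leq C ( |h|^{-2} + |z| |h|^{-3} ), $$
and the integral of this over $|h| \ge A$ obeys the stated bound. The set where exactly one of $h$ and $h - \delta$ lies in $S$ is empty in the non-Archimedean case, and has measure at most $2$ in the real case. On it the integrand has absolute value at most $1/A$.
\end{proof}

\subsection{}

The region where $z/h$ is large is reduced to the lemma by the symmetry $h \mapsto z/h$.

\begin{proof}[Proof (of Proposition \ref{prop osc}).]
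For $z \in \Omega$ and $h \in \Omega^{\times}$ put
$$ f_z (h) := \psi (h + z/h) - \ch_{\{ |z| \leq |h| \leq 1 \}} (h). $$
Let $z \neq 0$. The involution $h \mapsto z/h$ preserves $f_z$ and $d^{\times} h$, and turns $\chi (h)$ into $\chi (z) \chi^{-1} (h)$. Applying it on the part of $S$ where $|h|^2 < |z|$, we get
\begin{equation}\label{eq three}
J (z , S) = \int_{S \cap \{ |z| \leq |h| \leq 1 \}} \chi \dt h + \int_{S'} f_z \, \chi \dt h + \chi (z) \int_{S''} f_z \, \chi^{-1} \dt h,
\end{equation}
where $S'$ and $S''$ are the annuli
$$ S' := \{ h \in S \ | \ |h|^2 \ge |z| \}, \qquad S'' := \{ h \in \Omega^{\times} \ | \ z/h \in S, \ |h|^2 > |z| \}. $$

(1) For $|z|^{1/2} \leq |h| \leq 1$ we have $|z| \leq |h|$ and $|z/h| \leq |h|$, and hence
\begin{equation}\label{eq dom}
|f_z (h)| = | \psi (h + z/h) - 1 | \leq C |h|.
\end{equation}
So the parts of the last two integrals in (\ref{eq three}) over $|h| \leq 1$ are uniformly bounded. For $|h| > 1$ we have $f_z (h) = \psi (h + z/h)$. So the remaining parts are uniformly bounded by Lemma \ref{lem tail}, applied to $\chi$ and $\chi^{-1}$ with $A = \max \{ 1 , |z|^{1/2} \}$. When $\chi \neq 1$, the first integral in (\ref{eq three}) is uniformly bounded as well.

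\medskip

(2) By (\ref{eq Lip}) and Lemma \ref{lem tail} with $z = 0$, the limit
$$ \gamma (\chi) := \lim_{A \to +\infty} \int_{|h| \leq A} f_0 \, \chi \dt h $$
exists. In the regime of (2), we eventually have $S \supset \{ |z| \leq |h| \leq 1 \}$ and
$$ S' = \{ |z|^{1/2} \leq |h| \leq \beta \}, \qquad S'' = \{ |z|^{1/2} < |h| \leq |z| / \alpha \}. $$
Fix $A \ge 1$. By (\ref{eq dom}) and dominated convergence, the part of $\int_{S'} f_z \, \chi \dt h$ over $|h| \leq A$ tends to $\int_{|h| \leq A} f_0 \, \chi \dt h$. By Lemma \ref{lem tail}, the part over $|h| > A$ has absolute value at most $C/A$ once $|z| \leq 1$. Since $A$ is arbitrary, the integral over $S'$ tends to $\gamma (\chi)$. In the same way, the integral over $S''$ tends to $\gamma (\chi^{-1})$. Thus (\ref{eq three}) becomes
$$ J (z , S) = \int_{|z| \leq |h| \leq 1} \chi \dt h + \gamma (\chi) + \chi (z) \gamma (\chi^{-1}) + o (1). $$
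For $\chi = 1$ this is $\nu \log (1 / |z|) + O (1)$. For $\chi \neq 1$, formula (\ref{eq geom}) gives the assertion with $\Gamma (\chi) := \lambda (\chi) + \gamma (\chi)$.
\end{proof}

\end{document}
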